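\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title{Labyrinth walks: A proof of chaos, of non-integrability and of arbitrary planar walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we prove that the ``Labyrinth walks'' system $\dot x=\sin y$, $\dot y=\sin z$, $\dot z=\sin x$ is not Hamiltonian for any Poisson structure, even with a $C^1$ Hamiltonian, and that it has no non-constant analytic or meromorphic first integral. We also prove that it is chaotic. It has a hyperbolic horseshoe whose trajectories perform every nearest-neighbour walk on a planar lattice, and a bounded part of this horseshoe survives weak dissipation. As a consequence, for every Hurst exponent there is a random initial condition whose rescaled trajectory converges to planar fractional Brownian motion. The proofs use no numerical integration.
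\end{abstract}

\section{Introduction}

The Thomas-R\"ossler (TR) systems grew out of a programme that relates the dynamics of a differential equation to the feedback circuits in its Jacobian matrix \cite{Thomas1999,Thomas2004}. The best known of them, ``Labyrinth chaos'', consists of one circuit of sine couplings and a linear damping. Without damping the flow preserves volume, and computed trajectories roam over a lattice of stationary points in a way that has been compared to fractional Brownian motion. These ``Labyrinth walks'' have been studied extensively by simulation \cite{Sprott2007,BAL2020,Sorin2024}. The same vector field is known in fluid dynamics as the Kolmogorov or Archontis flow, and Kao, Liu and Xin \cite{Kao2020} located ballistic orbits in it by numerical shooting. To our knowledge, it has not been proved to be chaotic.

Latifi, Basios and Antonopoulos \cite{LBA2020} stated that the system has no autonomous Hamiltonian, meaning no non-constant first integral $H$. Their argument examines particular forms of $\nabla H$ and makes no use of the domain of $H$. It would apply equally to a small box around a regular point, where the flow-box theorem does provide analytic first integrals, so a different proof is needed. In \cite{BAL2020}, the absence of a first integral is inferred from the observed chaos. Rigorous non-integrability results are available for the related Arnold-Beltrami-Childress (ABC) flow \cite{Ziglin2003,SL2026}, but they concern a different vector field.

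Here, we obtain three results: (i) the system has no Hamiltonian formulation of class $C^1$ and no non-constant meromorphic first integral (Theorem \ref{thm:ham} and Corollary \ref{cor:b}), (ii) it has a horseshoe that realises all walks on a planar lattice, and it remains chaotic under weak damping (Theorem \ref{thm:walk} and Corollary \ref{cor:b}), and (iii) it has trajectories with fractional Brownian scaling limits (Corollary \ref{cor:fbm}).

All three come from a heteroclinic network of saddle-foci, of the kind studied by Bykov \cite{Bykov2000}. Horseshoes near such cycles are known for suitable classes of vector fields \cite{LR2015,BR2015}. In those works, the cycle is assumed to exist, and the passage along its one-dimensional connection is modelled by a linear map. In our case, the cycle has to be found and shown to be transverse. Moreover, the symmetries make the linear approximation of the passage trivial, so that the chaos is produced by a quadratic term, which we compute exactly.

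\section{Labyrinth walks and its symmetries}

The three-dimensional TR system with sine coupling is
\begin{equation}\label{eq:b}
\dot X=f(X)-bX,\qquad X=(x,y,z),\qquad f(X)=(\sin y,\sin z,\sin x).
\end{equation}
Except in Corollary \ref{cor:b}, we take $b=0$. This is ``Labyrinth walks'', and we denote its flow by $\varphi^t$. The stationary points are $\pi k$, $k\in\mathbb Z^3$, and their eigenvalues are the cube roots of $(-1)^{k_1+k_2+k_3}$. At the origin they are $1$, $\omega$ and $\bar\omega$, where $\omega=-\frac12+\frac{\sqrt3}{2}i$.

The flow commutes with cyclic permutations of the coordinates, with $X\mapsto-X$ and with translations by $2\pi\mathbb Z^3$. Put $\one=(1,1,1)$ and $L=\operatorname{diag}(-1,1,-1)$. The maps
\begin{equation}\label{eq:rev}
X\mapsto X\pm\pi\one\qquad\mbox{and}\qquad R(x,y,z)=(\pi-x,\,y,\,-z)
\end{equation}
send trajectories to trajectories and reverse time, since $f(X\pm\pi\one)=-f(X)$ and $f(RX)=-Lf(X)$. Together, these symmetries act transitively on the stationary points.

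The diagonal $x=y=z$ is invariant. It contains the two branches of the unstable manifold of the origin, which end at $\pm\pi\one$. To describe the flow near it, we introduce $u\in\mathbb R$ and $\xi\in\mathbb C$ by
\[
(x,y,z)=u\one+\xi\,(1,\omega,\bar\omega)+\bar\xi\,(1,\bar\omega,\omega).
\]
Expanding the sines about $u$ gives
\begin{equation}\label{eq:uxi}
\dot u=(1-|\xi|^2)\sin u+O(|\xi|^3),\qquad
\dot\xi=\omega\bigl(\xi\cos u-\tfrac12\bar\xi^2\sin u\bigr)+O(|\xi|^3).
\end{equation}
In the next section, we show that the term in $\bar\xi^2$ destroys integrability.

\section{``Labyrinth walks'' has no Hamiltonian and no analytic first integral}\label{sec:ham}

In odd dimension, the natural meaning of ``Hamiltonian'' is
\begin{equation}\label{eq:J}
f(X)=J(X)\nabla H(X),\qquad J(X)^T=-J(X).
\end{equation}
This covers all Poisson structures. We assume neither the Jacobi identity nor any regularity of $J$. By skew-symmetry, such an $H$ is a first integral.

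\begin{theorem}\label{thm:ham}
\textup{(i)} Equation \eqref{eq:J} has no solution with $H\in C^1$ in any neighbourhood of a stationary point.

\textup{(ii)} If $H$ is a $C^\infty$ first integral in a neighbourhood of the closed segment from $0$ to $\pi\one$, then all derivatives of $H$ of positive order vanish on this segment. In particular, a real-analytic first integral in a connected neighbourhood of the segment is constant.
\end{theorem}

We start with a normal form at the origin. The Poincar\'e-Dulac procedure can be carried out with divergence-free vector fields, because the adjoint action of the linear part is semisimple and preserves them. The resonance relations among $1,\omega,\bar\omega$ lead to the formal system $\dot U=\lambda(I)U$, $\dot W=m(I)W$, where $U$ is real, $W$ is complex and $I=U|W|^2$. Its divergence is $\frac{d}{dI}\bigl(I(\lambda+2\operatorname{Re}m)\bigr)$, so $\operatorname{Re}m=-\lambda/2$.

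We realise these series by smooth functions and apply the Sternberg-Chen theorem \cite{Chen1963}: two $C^\infty$ vector fields that are formally conjugate at a hyperbolic zero are $C^\infty$ conjugate near it. This gives $C^\infty$ coordinates $(U,W)$, equal to $(u,\xi)$ to first order, in which
\begin{equation}\label{eq:nf}
\dot U=\lambda(I)U,\qquad \dot W=\lambda(I)\bigl(-\tfrac12+i\kappa(I)\bigr)W,\qquad \lambda(0)=1,\quad\kappa(0)=\tfrac{\sqrt3}{2},
\end{equation}
with $\lambda$ and $\kappa$ real. The axis $W=0$ is the diagonal, and $U=0$ is the local stable manifold. The function $I$ and the angle $\psi=\arg W+2\kappa(I)\log|W|$ are first integrals. They serve as coordinates on a small entry cylinder $|W|=\varepsilon$. For $U\ne0$, they combine into the smooth first integral
\begin{equation}\label{eq:Z}
Z=W|U|^{1/2-i\kappa(I)}=|I|^{1/2}\exp i\bigl(\psi-\kappa(I)\log|I|\bigr).
\end{equation}
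In particular, smooth first integrals do exist near a single stationary point.

\begin{proof}[Proof of Theorem \ref{thm:ham}(i)]
By symmetry, we may work at the origin. A $C^1$ first integral equals $H(0)$ on $U=0$ and on $W=0$. Fix a small $U\neq0$. For small $W\ne0$, the trajectory through $(U,W)$ crossed the entry cylinder at height $U|W|^2/\varepsilon^2$. Hence $H(U,W)-H(0)=O(|W|^2)$, and $\nabla H(U,0)=0$. Since $f\neq0$ at this point, Eq. \eqref{eq:J} fails there.
\end{proof}

We now extend $Z$ by the flow along the two segments $0<\pm u<\pi$ of the diagonal. For $\sigma=\pm1$, the reversing translation in Eq. \eqref{eq:rev} gives the first integrals $\hat Z(X)=Z(X-\sigma\pi\one)$, and likewise $\hat I$ and $\hat\psi$, attached to the stationary point $\sigma\pi\one$. Both $Z$ and $\hat Z$ are defined along the open segment from $0$ to $\sigma\pi\one$, and each is a coordinate on a small disc transverse to it. We compare them by solving the second variational equation, in the spirit of \cite{MRS2007}.

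\begin{lemma}\label{lem:pass}
On such a disc, with a smooth remainder,
\begin{equation}\label{eq:pass}
\hat Z=Z-\sigma M\bar Z^2+O(|Z|^3),\qquad
M=\frac{\omega\sqrt\pi}{2}\,\frac{\Gamma\bigl(\frac14-\frac{3\sqrt3}{4}i\bigr)}{\Gamma\bigl(\frac34-\frac{3\sqrt3}{4}i\bigr)}\neq0 .
\end{equation}
\end{lemma}

\begin{proof}
We work on either segment $0<\pm u<\pi$, with remainders locally uniform in $u$. Put $v=\xi|\sin u|^{-\omega}$ and $p=2\bar\omega-\omega=-\frac12-\frac{3\sqrt3}{2}i$. By Eq. \eqref{eq:uxi}, $\dot v=-\frac\omega2\bar v^2|\sin u|^p\sin u+O(|\xi|^3)$. Therefore,
\[
Z_0=v+\frac\omega2\,\bar v^2\int_0^u|\sin\theta|^p\,d\theta
\]
satisfies $\dot Z_0=O(|\xi|^3)$. The integral converges because $\operatorname{Re}p>-1$. If a first integral is expanded in powers of $Z_0$ and $\bar Z_0$, its coefficients of degree at most two are then independent of $u$. Thus,
\[
Z=\sum_{1\le j+k\le2}a_{jk}Z_0^j\bar Z_0^k+O(|\xi|^3)
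\]
with constants $a_{jk}$. Similarly, $U_0=2\tan(u/2)$ satisfies $\frac{d}{dt}(U/U_0)=O(|\xi|^2)$, so that $U=U_0\bigl(1+\operatorname{Re}(av)\bigr)+O(|\xi|^2)$ with a constant $a$.

The constants are fixed by the smoothness of $U$ and $W$ at $u=0$. The coefficient of $\xi$ in $U$ has modulus $(\frac12|a|+o(1))|u|^{3/2}$ as $u\to0$, which for a smooth function forces $a=0$. Equation \eqref{eq:Z} then gives $W=|U_0|^\omega Z+O(|\xi|^3)$. Since $W=\xi$ to first order at the origin, $a_{10}=1$ and $a_{01}=0$. For $j+k=2$, the coefficient of $\xi^j\bar\xi^k$ in $W$ has modulus $(|a_{jk}|+o(1))|u|^{1/2}$, which forces $a_{jk}=0$. Hence, $Z=Z_0+O(|\xi|^3)$ on both segments.

The translation by $-\sigma\pi\one$ preserves $v$ and replaces $u$ by $u-\sigma\pi$. Consequently,
\[
\hat Z-Z=-\sigma\,\frac\omega2\,\bar v^2\int_0^\pi\sin^p\theta\,d\theta+O(|\xi|^3).
\]
The last integral equals $\sqrt\pi\,\Gamma(\frac{p+1}2)/\Gamma(\frac p2+1)$, and $v=Z+O(|Z|^2)$.
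\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ham}(ii)]
Normalise $H$ to vanish on the segment. On a transverse disc, $H$ is a smooth function $F(Z)$. On the entry cylinder, it is a smooth function of $(I,\psi)$ that vanishes at $I=0$. Suppose that $F$ is not flat at $0$. By Eq. \eqref{eq:Z}, $H$ is then not flat at $I=0$, so $H=h(\psi)I^k+O(I^{k+1})$ with $k\geq1$ and $h\not\equiv0$. Thus,
\[
F(Z)=h\bigl(\arg Z+\kappa(|Z|^2)\log|Z|^2\bigr)\,|Z|^{2k}+O(|Z|^{2k+2}).
\]
Since $F$ is smooth and of order $|Z|^{2k}$, the quotient $F/|Z|^{2k}$ has a limit along each ray. Along a ray, the argument of $h$ turns infinitely often, so $h$ is a non-zero constant.

The same reasoning at $\pi\one$ gives $F=\hat h|\hat Z|^{2k}+O(|Z|^{2k+2})$ with a constant $\hat h$. By Lemma \ref{lem:pass},
\[
|\hat Z|^{2k}=|Z|^{2k}-2k|Z|^{2k-2}\operatorname{Re}(M\bar Z^3)+O(|Z|^{2k+2}).
\]
Comparing degrees $2k$ and $2k+1$ yields $\hat h=h$ and $hM=0$, a contradiction. Hence, $F$ is flat. By invariance and continuity, $H$ is flat on the whole segment.
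\end{proof}

\section{``Labyrinth walks'' has a transverse heteroclinic orbit}\label{sec:het}

To close the diagonal connections into a network, we need an intersection of the two-dimensional invariant manifolds $\mathcal W^u(\pi,0,0)$ and $\mathcal W^s(0)$. We shoot from the line fixed by $R$, as was done for ballistic orbits in \cite{XYZ2016,Kao2020}, and use a topological argument of Wa\.zewski type \cite{Wazewski1947}. All decimal bounds below are roundings of explicit closed-form expressions.

\begin{proposition}\label{prop:het}
There is a point $X_*=(\pi/2,-\eta,0)$ whose orbit $\mathcal C$ runs from $(\pi,0,0)$ to $0$, and along which $\mathcal W^u(\pi,0,0)$ and $\mathcal W^s(0)$ intersect transversally.
\end{proposition}

\begin{proof}
We have $RX_*=X_*$ and $R\,\mathcal W^s(0)=\mathcal W^u(\pi,0,0)$. It therefore suffices to find $X_*\in\mathcal W^s(0)$ at which the normal $n$ to $\mathcal W^s(0)$ has $n_y\ne0$ and $n_z\neq0$, for then $n$ and $Ln$ are not parallel. We write $Y=-y$, so that
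\[
\dot x=-\sin Y,\qquad \dot Y=-\sin z,\qquad \dot z=\sin x .
\]

\step{Step 1: The legs of the spiral around the origin.}
Start at $(x,Y,z)=(\alpha,\beta,0)$ with $0<\alpha\le\beta<\pi/2$. For small $t>0$ we have $Y>x>0$. As long as this holds, $x$, $Y$ and $x+z$ decrease and $z$ increases, so $z<\alpha-x$. Since $d(\cos Y)/dx=-\sin z$,
\[
\cos Y<\cos\alpha+1-\cos(\alpha-x)\le\cos x .
\]
Thus, $Y=x$ is never reached, even at $x=0$. Also, $\dot Y$ stays bounded away from zero after any positive time. The trajectory therefore crosses $x=0$ transversally, at a point $(0,\alpha',\beta')$ with $0<\alpha'<\beta$ and $0<\beta'<\alpha$.

We call this piece a \emph{leg}. The symmetry $(x,y,z)\mapsto(-y,-z,-x)$ takes its end point to $(x,Y,z)=(\alpha',\beta',0)$. Successive legs are thus described by the continuous map $(\alpha,\beta)\mapsto(\alpha',\beta')$.

\step{Step 2: A strip that traps the stable manifold.}
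Let $\ell(\beta)=2\beta-2\tan(\beta/2)$. Since $\ell'=2\cos\beta/(1+\cos\beta)$, the function $\ell$ is increasing and $\sin\beta<\ell(\beta)<\beta$ on $(0,\pi/2)$. Define
\[
\mathcal S=\{(\alpha,\beta):\ 0<\beta<\pi/2,\ \ \ell(\beta)\le\alpha\le\beta\}.
\]
On a leg we have $x+z<\pi/2$, so the function $\Phi=x+\sin z-Y$ satisfies
\begin{equation}\label{eq:Phi}
\dot\Phi=\sin x\cos z+\sin z-\sin Y\ \ge\ \sin(x+\sin z)-\sin Y\ \ge\ -|\Phi| .
\end{equation}
Hence, $\Phi\ge0$ persists. If $\alpha=\beta$, this gives $\alpha'\le\sin\beta'<\ell(\beta')$.

If instead $\alpha=\ell(\beta)$, then $\Theta=x+z-Y$ starts at $\beta-2\tan(\beta/2)<0$. While $\Theta\le0$,
\[
-\frac{d\Theta}{dx}=\frac{\sin x+\sin z}{\sin Y}-1\le\frac{\sin x+\sin(Y-x)}{\sin Y}-1\le\cos x+\sin x\tan\frac\beta2-1 .
\]
The right-hand side is positive on $(0,\beta)$, and its integral over that interval is $2\tan(\beta/2)-\beta$. As $\alpha<\beta$, the function $\Theta$ stays negative, and $\alpha'>\beta'$.

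The image of a path that crosses $\mathcal S$ from one side to the other therefore contains another such path. By nested compact intervals, every crossing path has a point whose iterates $(\alpha_k,\beta_k)$ all lie in $\mathcal S$. These satisfy $\beta_{k+1}<\alpha_k\le\beta_k$. A positive limit would be a fixed point of the leg map, which Step 1 excludes. So $\beta_k\to0$, and the trajectory converges to the origin.

\step{Step 3: Shooting from the fixed line of $R$.}
On the \emph{initial arc}, from $(x,Y,z)=(\pi/2,\eta,0)$ to $(0,\alpha_1,\beta_1)$, we use $w=\pi/2-x$ as time. With $c=-\cos Y$, $S=\sin w$ and $g(c)=(1-c^2)^{-1/2}$,
\begin{equation}\label{eq:arc}
\frac{dc}{dw}=-\sin z,\qquad \frac{dz}{dS}=g(c),\qquad c(0)=c_0=-\cos\eta,\qquad z(0)=0 .
\end{equation}
Take $c_0\le\frac12$. While $|c|\le1/\sqrt2$, we have $S\le z\le\sqrt2\,S$. As $\cos w\le\cos S$, it follows that $dc/dS\le-\tan S\le-S-S^3/3$, and so
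\begin{equation}\label{eq:cbar}
c\le c_0-\frac{S^2}2-\frac{S^4}{12}.
\end{equation}
We shall use the Taylor bounds
\begin{equation}\label{eq:taylor}
\int_0^{\pi/2}\sin(aS)\,dw\le a-\frac{a^3}9+\frac{a^5}{225}\quad(a\ge0),\qquad \int_0^{\pi/2}\cos S\,dw\le\frac{49\pi}{128}.
\end{equation}

We first show that $\alpha_1>\beta_1$ when $c_0=\frac12$. Put $a=2/\sqrt3$, for which the first bound in Eq. \eqref{eq:taylor} is below $0.993$. While $|c|\le\frac12$, we have $z\le aS$. Using $\sin(aS)\ge S\sin a$, we get
\begin{equation}\label{eq:clow}
c>-0.493+\int_w^{\pi/2}\sin(aS)\,dw\ \ge\ -0.493+0.914\cos w .
\end{equation}
So $|c|\le\frac12$ on the whole arc. In that range, $g(c)-1\le\frac12c^2+0.476\,c^4$. Indeed, the series of $g$ has positive coefficients, so it is enough to check $c=\frac12$.

We split the integral $\beta_1-1=\int_0^1(g(c)-1)\,dS$ according to the sign of $c$. By Eq. \eqref{eq:cbar}, the part where $c\ge0$ is at most
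\[
\frac12\int_0^1\Bigl(\frac12-\frac{S^2}2-\frac{S^4}{12}\Bigr)^2dS+\frac{0.476}{16}\int_0^1(1-S^2)^4\,dS<0.0647+0.0121 .
\]
Where $c<0$, Eq. \eqref{eq:clow} gives $C=\cos w<0.54$, and so $S>0.84$. Since $dS=C\,|dC|/S$, this part is at most
\[
\frac1{0.84\cdot0.914^2}\Bigl(\frac{0.493^4}{24}+0.476\,\frac{0.493^6}{30}\Bigr)<0.0039 .
\]
Thus, $\beta_1<1+\zeta$ with $\zeta=0.081$, and $z-S\le\zeta-(\zeta-(a-1)S)_+$ along the arc. Now use $\sin z\le\sin S+(z-S)\cos S$, Eq. \eqref{eq:taylor}, and $\cos S\,dw\ge dS$ in the negative term:
\[
\frac12+\cos\alpha_1=\int_0^{\pi/2}\sin z\,dw\le\frac{67}{75}+\frac{49\pi}{128}\,\zeta-\frac{\zeta^2}{2(a-1)}<0.9696 .
\]
Since $\cos1.081>0.4704$, we obtain $\cos\alpha_1<\cos\beta_1$, as claimed.

Next, decrease $c_0$ until $c(\pi/2)$ first equals $-1/\sqrt2$, which must happen by Eq. \eqref{eq:cbar}. In this range, $(\alpha_1,\beta_1)$ depends continuously on $c_0$, and $1\le\beta_1\le\sqrt2$. At its end, $\alpha_1=\pi/4<\sin1<\ell(\beta_1)$. The path $c_0\mapsto(\alpha_1,\beta_1)$ therefore crosses $\mathcal S$. By Step 2, there is a $c_0\le\frac12$ for which $X_*\in\mathcal W^s(0)$ and $(\alpha_k,\beta_k)\in\mathcal S$ for all $k\ge1$.

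For this orbit, $\beta_1\le1.2$. Otherwise $\alpha_1\ge\ell(1.2)>1.03$, so $|c|<\cos1.03$ on the initial arc and $\beta_1\le1/\sin1.03<1.17$, a contradiction.

\step{Step 4: The normal vector on the legs.}
Transport $n$ by the adjoint variational equation. In this step, a prime denotes the derivative in \emph{backward} time, so that
\[
n_x'=n_z\cos x,\qquad n_y'=n_x\cos y,\qquad n_z'=n_y\cos z,\qquad n\cdot f=0 .
\]
We choose the sign of $n$ so that its direction tends to that of $\one$ as $t\to+\infty$.

After the first leg, which leads from $(\alpha_1,\beta_1)$ to $(\alpha_2,\beta_2)$, all coordinates are at most $\beta_2$ in modulus. There, for $0<m<\cos\beta_2$, the inequalities $n_i\ge mn_j>0$ are preserved in backward time. To see this, suppose that they hold and that $n_i=mn_j$, so that $n_i$ is the smallest component and $n_j$ the largest. With cyclic indices, if $j=i-1$ then $(\log n_i)'>1\ge(\log n_j)'$, and if $i=j-1$ then $(\log n_i)'>m\ge(\log n_j)'$.

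In the coordinates of the first leg, the ratio $\nu=n_y/n_z$ therefore satisfies $\nu\cos z\le1$ at the end of that leg. The vector $n$ stays positive on the leg, since all three cosines are positive there.

We need two facts about this leg. First, $\Phi=\sin\beta_2-\alpha_2<0$ at its end, so Eq. \eqref{eq:Phi} gives $x+\sin z<Y$ throughout. Second, $\cos z>\frac34$. To prove this, put $s=\sin z$ and $\rho=s/Y$, which increases within $[0,1)$. We have $dY/ds\le-s/(Y-s)$, that is, $d\log Y/d\rho\le-\rho/(1-\rho+\rho^2)$. Hence,
\[
s\le\beta_1\,\rho\exp\Bigl(-\int_0^\rho\frac{\theta\,d\theta}{1-\theta+\theta^2}\Bigr)\le\beta_1e^{-\pi/(3\sqrt3)}<0.66,
\]
because the middle expression increases with $\rho$ on $[0,1]$. This gives $\cos z>\frac34$.

Eliminating $n_x$ through $n\cdot f=0$, we find $\nu'=(\nu\sin z+\sin x)\cot Y-\nu^2\cos z$. Wherever $\nu\cos z=1$, the two facts give
\begin{align*}
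(\nu\cos z)'&=(\sin z+\sin x\cos z)\cot Y-1+\tan z\sin x\\
&\le Y\cot Y-1+\frac{Y^2}{4\cos z}<0,
\end{align*}
since $Y\cot Y\le1-Y^2/3$. Thus, $\nu\le1$ at the start of the first leg. In the original coordinates, this says that $0<n_z\le n_x$ at the end of the initial arc. At that point, $n\cdot f=0$ reads $n_x\sin\alpha_1=n_y\sin\beta_1$.

\step{Step 5: The normal vector on the initial arc.}
Let $\mu=n_y/(n_z\sin Y)$. This is the slope $dz/dc$ of the section of $\mathcal W^s(0)$ at fixed $w$. By Step 4 and the linearisation of Eq. \eqref{eq:arc},
\[
\mu(\pi/2)\ge\frac1{\sin\beta_1}\ge\frac1{\sin1.2},\qquad \frac{d\mu}{dw}=g'(c)\cos w+\mu^2\cos z .
\]
As $\cos z>0$, the slope cannot tend to $+\infty$ when $w$ decreases. Suppose that it vanishes in $[0,\pi/2)$, and let $w_0$ be its largest zero. We have $g'(c)\le0$ for $c\le0$ and $g'(c)\le c+2.2c^3$ for $0\le c\le\frac12$. Also, $c\le\frac12(1-S^2)$ by Eq. \eqref{eq:cbar}. Therefore,
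\[
\int_0^1g'(c)_+\,dS\le\frac13+2.2\cdot\frac2{35}<0.46,\qquad
\mu(w)\le0.46+\int_{w_0}^w\mu^2\cos S\,dw\quad(w\ge w_0).
\]
Integrating this inequality and using Eq. \eqref{eq:taylor}, we get
\[
\frac1{\mu(\pi/2)}\ge\frac1{0.46}-\frac{49\pi}{128}>0.96>\sin1.2,
\]
a contradiction. Hence, $0<\mu(0)<\infty$, which means that $n_y\neq0$ and $n_z\ne0$ at $X_*$.
\end{proof}

\section{``Labyrinth walks'' performs every walk on a planar lattice}\label{sec:walk}

We now combine the last two sections. Let
\[
a_1=2\pi(0,1,0),\qquad a_2=2\pi(1,0,1),\qquad \mathcal D=\{\pm a_1,\pm a_2\}.
\]
A sequence $d\in\mathcal D^{\mathbb Z}$ lists the steps of a nearest-neighbour walk on a rectangular lattice in the plane $\Pi=\{x=z\}$. We denote the left shift by $\operatorname{sh}$.

\begin{theorem}\label{thm:walk}
There are a disc $\Sigma$ transverse to the flow, a homeomorphism $\iota$ from $\mathcal D^{\mathbb Z}$ onto a set $\Lambda\subset\Sigma$, and a H\"older continuous function $\tau>0$ such that
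\begin{equation}\label{eq:walk}
\varphi^{\tau(d)}\bigl(\iota(d)\bigr)=\iota(\operatorname{sh}d)+d_0\qquad\mbox{for every }d\in\mathcal D^{\mathbb Z}.
\end{equation}
On the torus $\mathbb R^3/2\pi\mathbb Z^3$, the set $\Lambda$ is uniformly hyperbolic for the first-return map to $\Sigma$. In particular, the flow on the torus has positive topological entropy.
\end{theorem}

\begin{proof}
\emph{Step 1: The passage between two stationary points.}
Consider a trajectory that crosses the entry cylinder at $(I,\psi)$, with $I$ small and of sign $\sigma$. It follows the diagonal to $\sigma\pi\one$ and leaves through the translated cylinder at $(\hat I,\hat\psi)$, where $\hat I$ has sign $-\sigma$. By Lemma \ref{lem:pass},
\[
E=\log(\hat Z/Z)=-\sigma M\bar Z^2/Z+O(|Z|^2).
\]
Equation \eqref{eq:Z} gives $\hat I=-Ie^{2\operatorname{Re}E}$ and $\hat\psi-\psi=\operatorname{Im}\bigl((1+i\sqrt3)E\bigr)+O(|I\log|I||)$. Therefore, with $\phi_0=\arg(-(1+i\sqrt3)M)$,
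\begin{equation}\label{eq:kick}
\begin{aligned}
\hat I&=-I+O(|I|^{3/2}),\\
\hat\psi&=\psi+2\sigma|M|\,|I|^{1/2}\sin\bigl(\tfrac{3\sqrt3}2\log|I|-3\psi+\phi_0\bigr)+O(|I\log|I||).
\end{aligned}
\end{equation}
The remainders keep their orders under $I\partial_I$ and $\partial_\psi$, because the remainder in Eq. \eqref{eq:pass} is smooth and these operators send $Z$ to $O(|Z|)$.

To leading order, then, a trajectory leaves along the translate of the orbit by which it arrived. The correction oscillates with amplitude $|I|^{1/2}\gg|I|$, as in Shilnikov's map for a saddle-focus loop \cite{Shilnikov1965}.

\step{Step 2: The return map.}
Let $\Sigma$ be a small $R$-invariant disc around $X_*$ in the plane $z=0$. Transport $(I,\psi)$ from the entry cylinder to $\Sigma$ along the flow, and put $s=I$ and $r=I\circ R$. The curves $s=0$ and $r=0$ are the traces of $\mathcal W^s(0)$ and $\mathcal W^u(\pi,0,0)$. By Proposition \ref{prop:het}, $(s,r)$ are coordinates on $\Sigma$, and $R$ exchanges them. Write $\psi=\psi_*+\chi(s,r)$ with $\chi(0,0)=0$. Since $(I,\psi)$ are also coordinates, $\chi_r(0,0)\ne0$.

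Let $X=(s,r)$ be close to $X_*$, with $s$ of sign $\sigma$. Its trajectory follows $\mathcal C$, the diagonal and then $\mathcal C+\sigma\pi\one$. It arrives at $X_1+\sigma\pi\one$, where $X_1\in\Sigma$ is the point at which $(I,\psi)$ takes the value $(\hat I,\hat\psi)$. Define
\[
TX=RX_1,\qquad G_\sigma(X)=RX+\sigma\pi\one .
\]
The arrival point is $G_\sigma(TX)$. The map $G_\sigma$ commutes with the flow, being a product of two reversing symmetries. In coordinates, $TX=(s',r')$ is determined by
\begin{equation}\label{eq:T}
r'=\hat I,\qquad \chi(r',s')=\hat\psi-\psi_* .
\end{equation}

Let $\delta\to0$ through the values for which $\frac{3\sqrt3}2\log\delta-3\psi_*+\phi_0\in2\pi\mathbb Z$, and measure $s,r,s',r'$ in units of $\delta$. On $\frac12\le|s|\le\frac32$, $|r|\le2$, Eqs. \eqref{eq:kick} and \eqref{eq:T} become
\begin{equation}\label{eq:scaled}
\begin{gathered}
r'=-s+o(1),\qquad \delta^{1/2}s'=h(s)+o(1),\\
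h(s)=\frac{2|M|}{\chi_r(0,0)}\operatorname{sgn}(s)\,|s|^{1/2}\sin\bigl(\tfrac{3\sqrt3}2\log|s|\bigr),
\end{gathered}
\end{equation}
where the remainders tend to zero in $C^1$. The function $h$ has simple zeros at $s=\pm1$.

\step{Step 3: Symbolic dynamics.}
We treat Eq. \eqref{eq:scaled} as an anti-integrable limit \cite{Aubry1990}. By the implicit function theorem, for small $\delta$ and all $(s',r)\in[-2,2]^2$, it can be solved near $s=\sigma$ in the form
\[
s=A_\sigma(s',r),\qquad r'=B_\sigma(s',r),
\]
where $A_\sigma\to\sigma$ and $B_\sigma\to-\sigma$ in $C^1$ as $\delta\to0$. Fix $\delta$ so small that these functions take values in $[-2,2]$ and have Lipschitz constant at most $\frac12$ in the maximum norm. For any sequence of signs $(\sigma_n)$, the equations
\[
s_n=A_{\sigma_n}(s_{n+1},r_n),\qquad r_{n+1}=B_{\sigma_n}(s_{n+1},r_n),\qquad n\in\mathbb Z,
\]
then define a contraction of $([-2,2]^2)^{\mathbb Z}$. Its fixed point is an orbit of $T$ with $\operatorname{sgn}s_n=\sigma_n$. If two sign sequences agree for $|n|\le N$, their points $(s_0,r_0)$ differ by $O(2^{-N})$. These points thus form a Cantor set $\Lambda$, on which $T$ is conjugate to the full shift on two symbols by a H\"older coding.

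Tangent vectors along these orbits satisfy
\[
\max(|ds_n|,|dr_{n+1}|)\le\tfrac12\max(|ds_{n+1}|,|dr_n|).
\]
So the cone $|dr|\le|ds|$ is strictly invariant and expanded by a factor of at least $2$ under $T$, and the same holds for $|ds|\le|dr|$ under $T^{-1}$. Hence, $\Lambda$ is uniformly hyperbolic.

After two passages, the trajectory of $X\in\Lambda$ is at
\[
G_{\sigma_0}G_{\sigma_1}(T^2X)=T^2X+\pi(\sigma_0-\sigma_1,\ \sigma_0+\sigma_1,\ \sigma_0-\sigma_1).
\]
The four pairs $(\sigma_0,\sigma_1)$ give exactly the four vectors of $\mathcal D$. Grouping the signs in pairs defines $\iota$ and proves Eq. \eqref{eq:walk}. The travel time $\tau$ is H\"older continuous because it is a smooth function of $X$ near $\Lambda$.

On the torus, these trajectories follow a compact network made of $\mathcal C$, $\mathcal C+\pi\one$, the diagonal and its image under $R$. A small $\Sigma$ meets this network only at $X_*$, so $T^2$ is the first-return map on $\Lambda$. The entropy of the flow is therefore at least $\log4/\max\tau$.
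\end{proof}

Periodic sequences give closed orbits when their steps sum to zero, and ballistic orbits otherwise. The latter occur in every lattice direction of $\Pi$. Walks that keep returning to their starting point lead to the next result, in which the non-integrability argument is Moser's \cite{Moser1973}.

\begin{corollary}\label{cor:b}
There is a $b_0>0$ such that, for $|b|<b_0$, system \eqref{eq:b} has a compact hyperbolic set $K\subset\mathbb R^3$ that is a suspension of the full shift on four symbols. Moreover, every first integral $P/Q$, with $P$ and $Q\not\equiv0$ real-analytic on $\mathbb R^3$, is constant.
\end{corollary}

\begin{proof}
For $b=0$, take the sequences with $d_{2n+1}=-d_{2n}$ for all $n$. By Eq. \eqref{eq:walk}, their trajectories return to $\Sigma$ itself in $\mathbb R^3$ after every two steps, and they form the required set $K$. A compact hyperbolic set persists, up to orbit equivalence, under $C^1$-small perturbations of the vector field in its neighbourhood \cite[Ch. 18]{KH1995}. This gives $K$ for small $|b|$.

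Each point of $K$ is accumulated by other points of $K$ along the flow, along its stable direction and along its unstable direction. So if a smooth function vanishes on $K$, its gradient does too, and by induction so do all its derivatives. An analytic function that vanishes on $K$ is therefore identically zero.

Take an orbit that is dense in $K$. It contains a point where $Q\ne0$, and we let $c$ be the value of $P/Q$ there. Then $P-cQ$ vanishes on an arc of the orbit and, by analyticity in $t$, on all of it. Hence, it vanishes on $K$, and $P\equiv cQ$.
\end{proof}

Finally, we turn the comparison with fractional Brownian motion into a precise statement.

\begin{corollary}\label{cor:fbm}
\textup{(i)} There is a $v_0>0$ such that, for every $v_0$-Lipschitz path $\gamma:[0,\infty)\to\Pi$, some $X_0\in\Lambda$ satisfies $\sup_{t\ge0}|\varphi^t(X_0)-\gamma(t)|<\infty$.

\textup{(ii)} Let $\mathcal B$ be a fractional Brownian motion in $\Pi$ with Hurst exponent $\vartheta\in(0,1)$. There is a random point $X_0\in\Lambda$ such that, almost surely,
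\[
\varphi^t(X_0)=\mathcal B(t)+O\bigl(t^{\vartheta/2}\sqrt{\log t}\bigr)\qquad\mbox{as }t\to\infty .
\]
In particular, as $N\to\infty$, the process $N^{-\vartheta}\varphi^{Nt}(X_0)$ converges in law to $\mathcal B(t)$, for the topology of locally uniform convergence.
\end{corollary}

\begin{proof}
(i) Put $t_n=\sum_{j=0}^{n-1}\tau(\operatorname{sh}^jd)$ and $p_n=\sum_{j=0}^{n-1}d_j$. By Eq. \eqref{eq:walk}, the trajectory of $\iota(d)$ is within a bounded distance of $p_n$ for $t_n\le t\le t_{n+1}$. Set $d_j=a_1$ for $j<0$, and let $\hat t_n$ be the value of $t_n$ obtained when all $d_j$ with $j\ge n$ are replaced by $a_1$. Then $\hat t_n$ depends only on $d_0,\dots,d_{n-1}$. Since $\tau$ is H\"older continuous, $|\hat t_n-t_n|\le C_1$ for a constant $C_1$.

Take $v_0=\pi/(\max\tau+C_1)$. Each coordinate of $\gamma$ in the orthogonal basis $a_1,a_2$ then changes by at most $1$ between $\hat t_n$ and $\hat t_{n+2}$. We choose the steps inductively, with $d_n=\pm a_1$ for even $n$ and $d_n=\pm a_2$ for odd $n$. The sign is that of the corresponding coordinate $e_n$ of $\gamma(\hat t_n)-p_n$, with $+$ if $e_n=0$. Then
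\[
|e_{n+2}|\le\bigl||e_n|-1\bigr|+1\le\max(|e_n|,2),
\]
so $\gamma(\hat t_n)-p_n$ is bounded. This proves (i).

(ii) By self-similarity, stationarity of the increments, the Gaussian tail bound for suprema and the Borel-Cantelli lemma, the oscillation of $\mathcal B$ on $[k^2,(k+1)^2]$ is almost surely $O(k^\vartheta\sqrt{\log k})$. The linear interpolation $\gamma$ of $\mathcal B$ at the times $k^2$ is therefore within $O(t^{\vartheta/2}\sqrt{\log t})$ of $\mathcal B$, and its slopes tend to zero. Making $\gamma$ constant on a suitable initial interval, we may assume that it is $v_0$-Lipschitz. The construction in (i) then gives $X_0$ as a measurable function of $\mathcal B$. The scaling limit follows because $N^{-\vartheta}\mathcal B(Nt)$ has the same law as $\mathcal B(t)$.
\end{proof}

\section{Conclusions \& Outlook}

We have proved that ``Labyrinth walks'' is chaotic, that it is not Hamiltonian for any Poisson structure, and that it has no non-constant meromorphic first integral. The non-zero constant $M$ of Eq. \eqref{eq:pass} prevents the local first integrals at neighbouring stationary points from matching. Combined with the transverse orbit $\mathcal C$, it also lets a trajectory take either branch of the invariant line at each saddle-focus with one unstable direction that it visits. This choice is what produces the walks. By symmetry, they occur parallel to each of the six planes $x=\pm y$, $y=\pm z$ and $z=\pm x$.

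Three questions remain open. (i) We do not exclude first integrals that are merely smooth, and they may well exist. If the tubes of ballistic trajectories seen in simulations \cite{Kao2020} are truly invariant, a bump function on a cross-section of a tube, transported by the flow, would be a non-constant $C^\infty$ first integral on $\mathbb R^3$. (ii) Each of our walks stays near one plane. Fully three-dimensional walks would require connections between the horseshoes of different planes. (iii) Our initial conditions lie in a Cantor set, so Corollary \ref{cor:fbm} says nothing about Lebesgue-typical trajectories. Their scaling law, and the existence of a chaotic set of positive volume, are still to be established.

\end{document}
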